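\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\Km}{\mathsf{K}_{\mathfrak{m}}}

\begin{document}

\title{{\bf A short proof of Sugawara's conjecture for every modulus}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given that the ray class field modulo $\mathfrak{m}\neq 1$ of an imaginary quadratic field $K$ is obtained by adjoining to $K$ one primitive $\mathfrak{m}$-division value of the Hasse-Weber $\tau$-function. For conductors $\mathfrak{m}$ this is Sugawara's conjecture, first proved by Morton. The present argument applies to all moduli. Besides classical complex multiplication, it uses the leading terms of two $q$-expansions and the fact that a nonzero cyclotomic integer has a conjugate of absolute value at least $1$.
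\end{abstract}

\section{Introduction.}
\label{sec:1}

Let $K$ be an imaginary quadratic field with discriminant $-d$, ring of integers $R_K$ and Hilbert class field $\Sigma$, and let $\Km$ be its ray class field modulo a nonzero integral ideal $\mathfrak{m}\neq 1$. Hasse \cite{h} constructed $\Km$ from the $j$-function and Weber's $\tau$-function. For a lattice $L$ with $g_2g_3\neq 0$, the latter is
$$\tau(z,L)=-2^73^5\,\frac{g_2(L)g_3(L)}{\Delta(L)}\,\wp(z,L),\qquad \Delta=g_2^3-27g_3^2.$$
(When $g_3=0$ or $g_2=0$ one takes a rational multiple of $g_2^2\wp^2/\Delta$ or $g_3\wp^3/\Delta$ instead.) It satisfies $\tau(\gamma z,\gamma L)=\tau(z,L)$ for $\gamma\in\mathbb{C}^\times$. The $\tau$-invariant of a ray class $\mathfrak{k}^*$ modulo $\mathfrak{m}$ is
\begin{equation}
\label{eqn:def}
\tau(\mathfrak{k}^*)=\tau(z,\mathfrak{a}),\qquad (z)=\frac{\mathfrak{r}\mathfrak{a}}{\mathfrak{m}},
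\end{equation}
where $\mathfrak{r}$ is an integral ideal in $\mathfrak{k}^*$ and $\mathfrak{a}$ is any fractional ideal which makes the quotient principal. This value depends only on $\mathfrak{k}^*$. Hasse's theorem says that $\Km=K(j(\mathfrak{a}),\tau(\mathfrak{k}^*))$. He asked whether $j(\mathfrak{a})$ can be omitted, and Sugawara conjectured that it can. \medskip

Using addition formulas for $\wp$, Sugawara \cite{su1,su2} obtained sufficient conditions on $\mathfrak{m}$ which leave finitely many conductors for each $K$. Conductors generated by a rational integer were settled by Koo, Shin and Yoon \cite{ksy} and by Jung, Koo and Shin \cite{jks1}. The first proof for all conductors is due to Morton \cite{m}. He treats the twelve families not covered by Sugawara's conditions one at a time, using normal forms of elliptic curves and extensive computer algebra. A second proof was recently given by Jung, Koo and Shin \cite{jks3}. It relies on \cite{su1,su2,ksy,jks1} to reduce the problem to seven families, of which four are handled by Kronecker's second limit formula and three by explicit estimates. \medskip

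The proof below uses none of these results, and it needs neither a list of moduli nor machine computation. We show that if the conjecture failed, a division value on the lattice $R_K$ would have to equal a division value of smaller absolute value on a nonprincipal ideal. The idea that the principal class dominates in absolute value is not new. It is a standard tool for singular moduli (see for example \cite{fr}), and Jung, Koo and Shin applied it to Hasse's question in \cite{jks1,jks2}. Their inequalities, and the estimates in \cite{jks3}, are the closest earlier work. The bound in \cite{jks2} deteriorates as the least positive integer in $\mathfrak{m}$ grows. \medskip

The new point here is a choice of division point which removes all dependence on $\mathfrak{m}$. The point must stay away from the zeros of $\wp$ on the first lattice and, at the same time, away from the poles of $\wp$ on the second. We measure these two distances by $|1-\zeta|$ and $|1-\zeta'|$ for suitable roots of unity $\zeta,\zeta'$, and pass to a conjugate for which $|(1-\zeta)(1-\zeta')^2|\ge 1$. This is done in Section \ref{sec:3}. It works unless $\zeta=1$ for every primitive division point. In that event $\mathfrak{m}$ divides $2\sqrt{-d}$, and a suitable point is written down in Section \ref{sec:4}. \bigskip

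\noindent {\bf Main Theorem.} {\it Let $K$ be an imaginary quadratic field and $\mathfrak{m}\neq 1$ any nonzero ideal of $R_K$. Then $\Km=K(\tau(\mathfrak{k}^*))$ for every ray class $\mathfrak{k}^*$ modulo $\mathfrak{m}$.} \bigskip

\noindent {\bf Corollary.} {\it For every such $\mathfrak{m}$, the polynomial $T_\mathfrak{m}(t)=\prod_{\mathfrak{k}^*}(t-\tau(\mathfrak{k}^*))$, where $\mathfrak{k}^*$ runs over all ray classes modulo $\mathfrak{m}$, is irreducible over $K$.} \bigskip

The main theorems of \cite{m,jks3} assume that $\mathfrak{m}$ is the conductor of $\Km/K$. Since we do not, the statement above also contains \cite[Theorems 2 and 7]{m}, on generating $\Sigma$ by a $\tau$-invariant when $2$ or $3$ splits in $K$.

\section{Reduction to an inequality.}
\label{sec:2}

From the theory of complex multiplication we need the following two classical facts, which hold for every $\mathfrak{m}\neq 1$. See \cite{h}, \cite[Ch. 10, \S3]{l} and \cite[Ch. 11, Thm. 1.1]{kl}.
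\begin{itemize}
\item[(I)] $\Km=\Sigma(\tau(\mathfrak{k}^*))$ for every ray class $\mathfrak{k}^*$.
\item[(II)] If $\psi\in\mathrm{Gal}(\Km/K)$ is the Artin symbol of an ideal $\mathfrak{b}$ prime to $\mathfrak{m}$, then $\tau(\mathfrak{k}^*)^\psi=\tau(\mathfrak{b}\mathfrak{k}^*)$.
\end{itemize}

For $w$ in the upper half-plane put $L_w=\mathbb{Z}+\mathbb{Z}w$ and $q=e^{2\pi iw}$. Also put $u=e^{2\pi iz}$ and $g(t)=t/(1-t)^2$. The standard $q$-expansions \cite[Chs. 4 and 18]{l}, together with the identity $E_4E_6=E_{10}$ for the normalized Eisenstein series, give
$$\tau(z,L_w)=F(w)\,W(z,w)\qquad (g_2g_3\neq 0),$$
where
\begin{align*}
F(w)&=q^{-1}\Big(1-264\sum_{n\ge1}\sigma_9(n)q^n\Big)\prod_{n\ge1}(1-q^n)^{-24},\\
W(z,w)&=-\frac{3}{\pi^2}\wp(z,L_w)=V(z)+12\sum_{n\ge1}\big(g(q^nu)+g(q^n/u)-2g(q^n)\big),
\end{align*}
and
\begin{equation}
\label{eqn:V}
V(z)=1-\frac{3}{\sin^2\pi z}=\frac{\cos 2\pi z+5}{\cos 2\pi z-1}.
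\end{equation}

\begin{lem}
\label{lem:1}
Let $\im w\ge\sqrt3/2$. Then: \smallskip

\noindent (a) $|F(w)-q^{-1}|<1100$; \smallskip

\noindent (b) $|W(z,w)-V(z)|<17|q|^{1/2}$, if $z\notin L_w$ and $|\im z|\le\frac12\im w$.
\end{lem}

\begin{proof}
(a) Put $s=|q|\le e^{-\pi\sqrt3}<1/230$. We have $\sigma_9(n)<\zeta(9)n^9<1.003\,n^9$, and from $n=3$ on, the ratio of consecutive terms of $\sum n^9s^n$ is at most $(4/3)^9s<0.06$. Hence
$$264\sum_{n\ge1}\sigma_9(n)s^n<264\cdot1.003\Big(1+\frac{2^9}{230}+\frac{3^9}{0.94\cdot230^2}\Big)s<960s.$$
The power series $\prod(1-q^n)^{-24}$ has positive coefficients, so its distance from $1$ is at most
$$\prod_{n\ge1}(1-s^n)^{-24}-1\le\Big(1-\frac{24s}{1-s}\Big)^{-1}-1=\frac{24s}{1-25s}<27s.$$
Therefore $|qF(w)-1|<(1+960s)(1+27s)-1<1100s$. \medskip

(b) Put $r=|q|^{1/2}<1/15$. Both functions are even in $z$, so we may assume $r\le|u|\le1$. Then $|q^nu|\le r^{2n}$ and $|q^n/u|\le r^{2n-1}$. Since $|g(t)|\le|t|/(1-r)^2$ for $|t|\le r$,
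\[
|W(z,w)-V(z)|\le\frac{12(r+3r^2)}{(1-r)^2(1-r^2)}<17r. \qedhere
\]
\end{proof}

Let $\mathcal{P}$ be the set of primitive $\mathfrak{m}$-division points for $R_K$, that is, the set of $z\in K$ whose class in $K/R_K$ has annihilator $\mathfrak{m}$. Equivalently, $z\mathfrak{m}$ is an integral ideal prime to $\mathfrak{m}$. The set $\mathcal{P}$ is nonempty. It is stable under translation by $R_K$ and under multiplication by elements of $R_K$ prime to $\mathfrak{m}$. We fix a positive rational integer $N\in\mathfrak{m}$. \medskip

{\it From now on, assume that the Main Theorem fails for $K$ and $\mathfrak{m}$.} Then some $\psi\neq1$ in $\mathrm{Gal}(\Km/K)$ fixes a $\tau$-invariant. By (II) all the $\tau$-invariants are conjugate over $K$, and the Galois group is abelian, so $\psi$ fixes each of them. Write $\psi$ as the Artin symbol of an integral ideal $\mathfrak{b}$ prime to $\mathfrak{m}$. By (II) and \eqref{eqn:def},
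\begin{equation}
\label{eqn:equal}
\tau(z,R_K)=\tau(z,R_K)^\psi=\tau(z,\mathfrak{b}^{-1})\qquad\text{for all } z\in\mathcal{P}.
\end{equation}
By (I), $\psi$ is nontrivial on $\Sigma$, so $\mathfrak{b}$ is not principal. The fields with $d=3,4,7,8,11$ have class number $1$. Hence $d\ge15$, so that $g_2g_3\neq0$ for all ideals of $K$, and
\begin{equation}
\label{eqn:Q}
Q:=e^{\pi\sqrt d/2}>438;\qquad Q>13^3\ \text{ if } d\ge24.
\end{equation}

Write $R_K=L_{w_0}$, where $w_0=(\delta+\sqrt{-d})/2$ and $\delta\in\{0,1\}$. By reduction theory \cite[\S\S2, 7]{c} there is a $\gamma\in K^\times$ with $\gamma\mathfrak{b}^{-1}=L_w$, where $w=(-b+\sqrt{-d})/(2a)$ is the root of a reduced form $(a,b,c)$ of discriminant $-d$. Here $a\ge2$, because $\mathfrak{b}$ is not principal. Thus
$$\frac{\sqrt3}{2}\le\im w\le\frac{\sqrt d}{4},$$
and every nonzero element of $L_w$ has absolute value at least $1$. For $z\in\mathcal{P}$ we have $N\gamma z\in\gamma R_K\subseteq L_w$, while $\gamma z\notin L_w$, since $z\mathfrak{b}$ is not integral. Put
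$$A(z)=|W(z,w_0)|,\qquad B(z)=|W(\gamma z,w)|.$$
Both depend only on $z$ modulo $R_K$. \medskip

Equation \eqref{eqn:equal} gives $|F(w_0)|A(z)=|F(w)|B(z)$. By Lemma \ref{lem:1}(a) and $Q>438$,
$$B(z)\ge\frac{Q^2-1100}{Q+1100}\,A(z)\ge0.28\,Q\,A(z).$$
Now $Q/d$ increases with $d$, and by \eqref{eqn:Q} it exceeds $29$ at $d=15$ and $91$ at $d=24$. Hence, for all $z\in\mathcal{P}$,
\begin{equation}
\label{eqn:main}
B(z)\ge8d\,A(z);\qquad B(z)\ge20d\,A(z)\ \text{ if } d\ge24.
\end{equation}

We will find a point which violates \eqref{eqn:main}. For $z\in\mathcal{P}$, let $z'$ be a representative of $\gamma z$ modulo $L_w$ with $|\im z'|\le\frac12\im w$ and $|\re z'|\le\frac12$. Since $17/438<0.039$ and $1+17/15<2.2$, Lemma \ref{lem:1}(b) yields
\begin{align}
\label{eqn:A} A(z)&>|V(z)|-0.039,\qquad\text{if } |\im z|\le\sqrt d/4;\\
\label{eqn:B} B(z)&<2.2+\frac{3}{|\sin\pi z'|^2}.
\end{align}
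We will apply \eqref{eqn:B} by means of the identity
\begin{equation}
\label{eqn:sin}
|\sin\pi z'|^2=\sin^2(\pi\re z')+\sinh^2(\pi\im z').
\end{equation}
There are two cases, according to whether or not the trace $\Tr(z)=2\re z$ takes a nonintegral value on $\mathcal{P}$.

\section{The case $\Tr(\mathcal{P})\not\subseteq\mathbb{Z}$.}
\label{sec:3}

The zeros of $V$ have real part $\frac12$ modulo $1$. The next lemma is a quantitative form of this fact.

\begin{lem}
\label{lem:2}
For $z\in\mathbb{C}\setminus\mathbb{Z}$ we have $|V(z)|\ge\sqrt{2/3}\,|\sin(2\pi\re z)|$.
\end{lem}

\begin{proof}
Write $2\pi z=\theta+ih$ with $\theta,h$ real, and put $C=\cosh h+5\cos\theta$. From $v=\cos2\pi z=\cos\theta\cosh h-i\sin\theta\sinh h$ we obtain
$$|v-1|=\cosh h-\cos\theta=C-6\cos\theta,\qquad |v+5|^2=C^2+24\sin^2\theta.$$
By the Cauchy-Schwarz inequality,
$$|v-1|^2\sin^2\theta=(C\sin\theta-6\sin\theta\cos\theta)^2\le C^2+36\sin^2\theta\le\tfrac32|v+5|^2.$$
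The assertion follows from \eqref{eqn:V}.
\end{proof}

Choose $z\in\mathcal{P}$ with $\alpha=\Tr(z)\notin\mathbb{Z}$. Write $\gamma z=x+yw$ with $x,y\in\frac1N\mathbb{Z}$, and set
$$\beta=\begin{cases}y,&\text{if } y\notin\mathbb{Z},\\ x,&\text{if } y\in\mathbb{Z}.\end{cases}$$
Then $\alpha$ and $\beta$ lie in $\frac1N\mathbb{Z}$ but not in $\mathbb{Z}$. Therefore
$$(1-e^{2\pi i\alpha})(1-e^{2\pi i\beta})^2$$
is a nonzero algebraic integer in $\mathbb{Q}(e^{2\pi i/N})$. Its norm is a nonzero rational integer, so one of its conjugates has absolute value at least $1$. That conjugate arises from multiplying $\alpha$ and $\beta$ by an integer $k$ prime to $N$. Replacing $z$ by $kz\in\mathcal{P}$ has exactly this effect on $\alpha$ and $\beta$, because $ky\in\mathbb{Z}$ if and only if $y\in\mathbb{Z}$. So we may assume that
\begin{equation}
\label{eqn:norm}
8S\sin^2\pi\beta\ge1,\qquad\text{where } S=|\sin\pi\alpha|.
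\end{equation}
In particular, $S\ge1/8$. Translating $z$ by an element of $R_K$ changes $\alpha$, $x$ and $y$ by integers, so we may also assume $|\im z|\le\sqrt d/4$. Then \eqref{eqn:A} and Lemma \ref{lem:2} give
$$A(z)>0.816\,S-0.039\ge(0.816-0.312)S>\frac S2.$$

Next write $z'=x'+y'w$, where $x'\equiv x$ and $y'\equiv y$ modulo $\mathbb{Z}$ and $|y'|\le\frac12$. If $y\in\mathbb{Z}$, then $y'=0$ and $|\sin\pi z'|=|\sin\pi\beta|$. If $y\notin\mathbb{Z}$, then \eqref{eqn:sin} shows that
$$|\sin\pi z'|\ge\pi|y'|\im w\ge\frac{\sqrt3}{2}\,|\sin\pi\beta|.$$
Either way, \eqref{eqn:B} and \eqref{eqn:norm} give
$$B(z)<2.2+\frac{4}{\sin^2\pi\beta}\le2.2+32S<50S<100A(z).$$
This contradicts \eqref{eqn:main}, since $8d\ge120$. We have proved the following.

\begin{thm}
\label{thm:1}
If some $z\in\mathcal{P}$ has nonintegral trace, then every $\tau$-invariant for $\mathfrak{m}$ generates $\Km$ over $K$.
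\end{thm}

\section{The case $\Tr(\mathcal{P})\subseteq\mathbb{Z}$.}
\label{sec:4}

We first bound $B(z)$ for all $z\in\mathcal{P}$. Let $\lambda\in R_K$. No prime ideal contains both $2\lambda-1$ and $2\lambda+1$. By the Chinese remainder theorem there is therefore a $\mu\in R_K$, congruent to $1$ or $-1$ modulo each prime divisor of $\mathfrak{m}$, for which $2\lambda-\mu$ is prime to $\mathfrak{m}$. Both $\mu z$ and $(2\lambda-\mu)z$ lie in $\mathcal{P}$, and adding their traces gives
\begin{equation}
\label{eqn:trace}
\Tr(2\lambda z)\in\mathbb{Z}\qquad\text{for all }\lambda\in R_K.
\end{equation}
The different of $K$ is $(\sqrt{-d})$, so this means that $2\sqrt{-d}\,z\in R_K$. As $L_w$ is an $R_K$-module containing $\gamma$, it follows that $2\sqrt{-d}\,z'$ is a nonzero element of $L_w$. Hence $4d|z'|^2\ge1$. By \eqref{eqn:sin} and $|\re z'|\le\frac12$ we have $|\sin\pi z'|^2\ge4|z'|^2\ge1/d$, and \eqref{eqn:B} yields
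$$B(z)<2.2+3d<3.2\,d.$$
Combining this with \eqref{eqn:main} and \eqref{eqn:A}, we find that every $z\in\mathcal{P}$ with $|\im z|\le\sqrt d/4$ satisfies
\begin{equation}
\label{eqn:small}
|V(z)|<0.439;\qquad |V(z)|<0.199\ \text{ if } d\ge24.
\end{equation}

Now take any $z=x+yw_0\in\mathcal{P}$, with $x,y\in\frac1N\mathbb{Z}$, and let $n$ be the exact denominator of $y$. Then $n\mid d$, since \eqref{eqn:trace} gives
$$-dy=\Tr(\sqrt{-d}\,z)=\Tr(2w_0z)-\delta\Tr(z)\in\mathbb{Z}.$$
The map $(\mathbb{Z}/N\mathbb{Z})^\times\to(\mathbb{Z}/n\mathbb{Z})^\times$ is onto. After multiplying $z$ by an integer prime to $N$ and translating by $R_K$, we may therefore assume that $y=l/n$, where $l$ is the largest integer in $[0,n/2]$ prime to $n$. Then $0\le\im z\le\sqrt d/4$. Since $2\re z\in\mathbb{Z}$, the number $v=\cos2\pi z$ equals $\pm\cosh(\pi y\sqrt d)$. Thus
$$|v|>\tfrac12\,Q^{2y},\qquad |V(z)|=\Big|\frac{v+5}{v-1}\Big|\ge\frac{|v|-5}{|v|+1}.$$

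If $n=1$, then $z$ is half an odd integer, so $v=-1$ and $|V(z)|=2$. \medskip

If $n=6$, then $y=1/6$. Also $d\ge24$, because $6\mid d$ and $-18$ is not a discriminant. By \eqref{eqn:Q}, $|v|>13/2$, so $|V(z)|>1/5$. \medskip

For every other $n$ we have $y\ge1/4$. Indeed, $l=1$ for $n=2$, and for $n>2$ the integer $l$ is $(n-1)/2$, $n/2-1$ or $n/2-2$, according as $n$ is odd, divisible by $4$, or congruent to $2$ modulo $4$. By \eqref{eqn:Q}, $|v|>10$, so $|V(z)|>5/11>0.45$. \medskip

Each of these conclusions contradicts \eqref{eqn:small}. This gives:

\begin{thm}
\label{thm:2}
If every $z\in\mathcal{P}$ has integral trace, then every $\tau$-invariant for $\mathfrak{m}$ generates $\Km$ over $K$.
\end{thm}

Theorems \ref{thm:1} and \ref{thm:2} together are the Main Theorem. By (II), $T_\mathfrak{m}(t)$ lies in $K[t]$ and has degree $[\Km:K]$, so it is the minimal polynomial of $\tau(\mathfrak{k}^*)$ over $K$. This proves the Corollary.

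\begin{thebibliography}{99}

\bibitem{c} D. A. Cox, {\it Primes of the Form $x^2+ny^2$}, Wiley, New York, 1989.

\bibitem{fr} B. Faye and A. Riffaut, Fields generated by sums and products of singular moduli, arXiv:1712.06502.

\bibitem{h} H. Hasse, Neue Begr\"undung der komplexen Multiplikation I, II, J. reine angew. Math. 157 (1927), 115--139; 165 (1931), 64--88.

\bibitem{jks1} H. Y. Jung, J. K. Koo and D. H. Shin, Generation of ray class fields modulo 2, 3, 4 or 6 by using the Weber function, J. Korean Math. Soc. 55 (2018).

\bibitem{jks2} H. Y. Jung, J. K. Koo and D. H. Shin, Class fields generated by coordinates of elliptic curves, arXiv:2111.01021.

\bibitem{jks3} H. Y. Jung, J. K. Koo and D. H. Shin, On the Hasse-Sugawara problem and its application to Hilbert's twelfth problem, arXiv:2611.02495.

\bibitem{ksy} J. K. Koo, D. H. Shin and D. S. Yoon, On a problem of Hasse and Ramachandra, arXiv:1608.06705.

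\bibitem{kl} D. Kubert and S. Lang, {\it Modular Units}, Grundlehren math. Wiss. 244, Springer, New York, 1981.

\bibitem{l} S. Lang, {\it Elliptic Functions}, 2nd ed., Graduate Texts in Math. 112, Springer, New York, 1987.

\bibitem{m} P. Morton, A proof of Sugawara's conjecture on Hasse-Weber ray class invariants, arXiv:2406.11479.

\bibitem{su1} M. Sugawara, On the so-called Kronecker's dream in young days, Proc. Phys.-Math. Soc. Japan (3) 15 (1933), 99--107.

\bibitem{su2} M. Sugawara, Zur Theorie der komplexen Multiplikation I, II, J. reine angew. Math. 174 (1936), 189--191; 175 (1936), 65--68.

\end{thebibliography}

\end{document}
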